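# Better-than-classical Grover search at every problem size under constant noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Better-than-classical success probabilities for Grover's search problem have been observed on up to six qubits. Here we prove that such an advantage exists at every problem size when each qubit has a constant error rate both before and after the oracle, including errors in preparation and readout. Our protocol uses single-qubit gates and classical error detection. It needs no encoding, and every query is counted. Below a threshold, equal to 6.9% per layer for local depolarizing noise, it finds the marked element among $N$ in $tN$ queries with probability tending to $1-e^{-4t}$, compared with $t$ for noiseless classical search. This curve is optimal among all algorithms that stay coherent for polylogarithmically many queries, and no algorithm exceeds it by more than $0.03$. Circuits with a fixed number of queries, the kind used in experiments so far, lose their advantage at large $N$. Against classical search with the same noisy oracle, our speedup is polynomial, and it approaches quadratic under strong bit-flip noise. The results are analytical and treat the oracle as a single gate.

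## I. Introduction

Grover's algorithm finds a marked element in a list of length $N=2^n$ with $O(\sqrt N)$ queries [1], which is optimal [2]. On noisy hardware the first question is more modest: with the same number of queries, does the quantum device succeed more often than a perfect classical one?

Experiments answered this affirmatively for $n=3$ [3,4] and $n=4$ [5]. Pokharel and Lidar reached $n=5$ using dynamical decoupling, and improved two-qubit search using error detection [6]. Tenev, Nedev and Vitanov have since reported a two-query success probability of about $0.06$ at $n=6$, above the classical value $3/64$ [7]. These experiments do not tell us whether the advantage survives as $n$ grows at a fixed error rate. In that limit almost every query contains many errors.

Theory has settled several neighboring cases. An oracle that fails or is globally depolarized at a constant rate requires $\Omega(N)$ queries [8,9]. For weak global noise, a constant-factor advantage remains if candidates can be checked reliably [10]. Shen and Choi recently obtained a polynomial speedup under weak local noise, provided that it acts only after the oracle, or that the oracle can be run in small fractions with control in between [11]. All their other gates are ideal.

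When local noise acts both before and after an indivisible oracle, Rosmanis proved that $\Omega(N)$ queries are needed even if only one qubit is noisy [12], strengthening a bound of Chen, Cotler, Huang and Li [13]. To our knowledge, no $O(N)$ algorithm was known when *all* the qubits are noisy in this way, let alone one that beats noiseless classical search.

Here we give such an algorithm and determine its optimal performance. The key observation is that a query which touches the marked element randomizes the outcomes of a whole block of qubits, while local noise flips only a small fraction of them. A Hamming-weight test separates the two events, and it does so more reliably as $n$ grows.

Several ingredients are known. The factor of four that we obtain is the interference term of a single Grover query [1]. Guessing part of the marked string and searching the rest appears in Ref. [5]. Product-state queries with classical statistics were used for noise-tolerant parity learning in Ref. [14]. Our upper bounds build on the hybrid argument [2], the splitting of a noisy oracle into Kraus branches [8,12], and the overlap method for absorption measurements [15].

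In summary, we extend better-than-classical search from $n\le6$ in experiment to all $n$ in a constant-noise model, and we prove a matching upper bound. Section II recalls the problem and Sec. III defines the noise. Section IV describes the protocol, Sec. V states the results, and Sec. VI discusses their scope. The proofs are in the appendices.

## II. Grover's problem: background

### A. Problem description

The task is to identify $m\in\{0,1\}^n$ using the oracle $O_m=I-2|m\rangle\langle m|$. We write $p_s$ for the probability of outputting all $n$ bits of $m$ correctly within $q$ queries. Our lower bounds on $p_s$ hold for every $m$, and our upper bounds hold on average over $m$.

The best noiseless classical strategy has

$$p_s^{\rm C}=(q+1)/N \tag{1}$$

for $q<N$, and needs about $N/2$ queries on average. Following Ref. [6], we call an algorithm *better than classical* if $p_s>p_s^{\rm C}$ at the same $q$.

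### B. A single query

Divide the register into $k$ *probe* qubits and $\ell=n-k$ *address* qubits. Write $m=(m_P,m_A)$ and $K=2^k$. Apply $O_m$ to $|+\rangle^{\otimes k}|y\rangle$ and measure the probe in the $X$ basis, with outcome $u\in\{0,1\}^k$.

If $y\ne m_A$, then $u=0$. If $y=m_A$, the amplitude of $u$ is $\delta_{u,0}-(2/K)(-1)^{u\cdot m_P}$, so

$$\Pr[u]=\Big(1-\frac4K\Big)\delta_{u,0}+\frac4K\cdot\frac1K . \tag{2}$$

For a random address, the outcome is therefore replaced by a uniformly random string with probability $2^{-\ell}\cdot4/K=4/N$. This is four times the rate at which a classical query hits $m$. Bit flips do not lower this rate, because they leave a uniformly random address uniform.

## III. Open system model

One query applies the channel

$$\mathcal E_m=\Big(\bigotimes_i\Lambda_i'\Big)\circ\mathcal D\circ\mathcal O_m\circ\Big(\bigotimes_i\Lambda_i\Big). \tag{3}$$

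Here $\mathcal O_m$ is conjugation by $O_m$, and $\mathcal D(\rho)=\kappa\rho+p_D I/N$ is global depolarization, with $\kappa=1-p_D>0$. The $\Lambda_i$ and $\Lambda_i'$ are single-qubit Pauli channels whose bit-flip and phase-flip probabilities are at most $1/2$. The noise is independent between queries and does not depend on $m$.

Our protocol prepares and measures each qubit in the $X$ or $Z$ basis. Faults in preparation, in the Hadamard gates and in readout are thus included in $\Lambda_i$ and $\Lambda_i'$, and no quantum operation around the oracle is assumed to be perfect. Three constants $a,b,c\in(0,1/2)$ bound the noise on every qubit:

- $a$ bounds the probability of a bit flip before the oracle.
- $b$ bounds the probability of a net phase flip over both layers.
- $c$ bounds the probability of a net bit flip over both layers.

For example, if both layers are $\rho\mapsto(1-r)\rho+rI/2$, then $a=r/2$ and $b=c=r(1-r/2)$.

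The model of Ref. [6] also contains amplitude damping. Appendix E reduces calibrated amplitude damping to the Pauli case.

## IV. Search protected by error detection

### A. The test

Fix thresholds $\theta$ and $\theta'$. The test $T(y)$ prepares $|+\rangle^{\otimes k}|y\rangle$ and makes one query. It measures the probe in the $X$ basis, obtaining $u$, and the address in the $Z$ basis, obtaining $y\oplus v$. It raises a *flag* if

$$|u|\ge\theta\quad\text{and}\quad|v|\le\theta',$$

where $|\cdot|$ is the Hamming weight. The first condition rejects local errors. The second rejects global ones.

The flag probability can be computed exactly. Let $e$ and $e'$ be the bit flips on the address before and after the oracle, and let $z$ be the net phase flips on the probe. Define

$$\alpha_0=\Pr[|z|\ge\theta],\qquad \alpha_1=\Pr[\mathrm{Bin}(k,\tfrac12)\ge\theta],$$

$$\pi_0=\Pr[|e\oplus e'|\le\theta'],\qquad \pi_1=\Pr[\mathrm{Bin}(\ell,\tfrac12)\le\theta'],$$

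and $W(x)=\Pr[e=x,\ |e\oplus e'|\le\theta']$, so that $\sum_xW(x)=\pi_0$.

Bit flips on the probe and phase flips on the address have no effect. Phase flips on the probe commute with $O_m$ and shift $u$ by $z$. The oracle sees the address $y\oplus e$, and global depolarization makes $(u,v)$ uniform. By Eq. (2), the flag probability is $\phi(y)=\beta+\sigma(y)$, where

$$\beta=\kappa\alpha_0\pi_0+p_D\alpha_1\pi_1\le\bar\beta\equiv\alpha_0+p_D\pi_1,\qquad \sigma(y)=\frac{4\kappa}{K}(\alpha_1-\alpha_0)\,W(y\oplus m_A). \tag{4}$$

The background $\beta$ is the same for all $y$. The signal $\sigma(y)$ is concentrated on addresses near $m_A$.

### B. The protocol

Let $\mu$ be a signal level, chosen in Appendix B, and set

$$R=\Big\lceil\frac{24n}{\mu}\Big\rceil,\qquad R'=\Big\lceil\frac{160\,n}{(1-2a)^2\mu}\Big\rceil .$$

1. **Screen.** Run $T(y)$ with fresh uniformly random addresses until a flag appears.
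2. **Confirm.** Run $T(y)$ another $R$ times at that address. If there are fewer than $R\mu/2$ flags, return to step 1.
3. **Read out.** For each qubit $i$ and each $s\in\{0,1\}$, run the test $R'$ times with qubit $i$ prepared in $|s\rangle$. If $i$ is a probe qubit, omit its outcome from $|u|$. Output as bit $i$ the value of $s$ that gave more flags.

Steps 2 and 3 use the same noisy oracle as step 1. Below threshold we can arrange that $\mu$ is exponentially larger than both $\bar\beta$ and $1/N$. These two steps, including all false alarms, then take a vanishing fraction of the queries.

## V. Results

### A. Better-than-classical performance

Let $h$ be the binary entropy, and let $g=-\log_2\big[2\sqrt{b(1-b)}\big]$.

**Theorem 1.** *Suppose that $b<b_*\equiv(2-\sqrt3)/4\approx6.7\%$, which is equivalent to $g>1$. If $p_D>0$, suppose also that*

$$h(c)+\frac{g}{g-1}\,h(a)<1 . \tag{5}$$

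*Then for each fixed $t>0$, the protocol with $q=\lfloor tN\rfloor$ queries achieves*

$$p_s\ge1-e^{-4\kappa t}-o(1)\qquad(n\to\infty). \tag{6}$$

*Without a query budget, it errs with probability $o(1)$ and uses at most $(1+o(1))N/(4\kappa)$ queries on average.*

The protocol is therefore better than classical at small $t$ whenever $p_D<3/4$. Its mean query count beats the classical $N/2$ whenever $p_D<1/2$. For $p_D=0$ it wins for all $t<0.98$ and halves the mean query count. Below threshold, the local error rates do not appear in Eq. (6) at all.

For local depolarizing noise with $p_D=0$, the threshold is $r<1-(3/4)^{1/4}\approx6.9\%$. Condition (5) holds for all $r\le4\%$.

The proof is nonasymptotic (Appendices A and B). Combined with an elementary two-qubit search at small $n$, it covers every size.

**Corollary.** *Let $a\le0.1\%$, $b,c\le4\%$ and $p_D\le10\%$. For $n\le400$, assume also that a two-qubit Grover search on two of the qubits, including its one additional CZ gate, suffers a local fault with probability at most $15\%$, independently of the other noise. Then better-than-classical search is possible for every $n\ge2$. For all $n\ge400$, the protocol achieves $p_s>0.31$ with a budget at which $p_s^{\rm C}<0.26$.*

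For comparison, the two devices in Ref. [6] had mean readout errors of $3.4\%$ and mean single-qubit gate errors of at most $0.04\%$.

### B. Optimality

We now allow ideal gates and unlimited ideal ancillas, so that only the queries (3) are noisy. An algorithm has *coherent depth* $L$ if it runs a sequence of circuits with at most $L$ queries each. It may choose each circuit adaptively, but it passes only classical information between them. Our protocol has $L=1$.

**Theorem 2.** *Let $\Lambda_i=\Lambda$ and $\Lambda'_i=\Lambda'$ be fixed channels of full Kraus rank, such as any channels with a nonzero depolarizing component. There is an $\eta>0$, depending only on these channels, such that the following hold with $w=(1-\eta^2)^n$.*

*(i) Every $q$-query algorithm has $p_s\le(1+2\sqrt w)^{2q}/N$.*

*(ii) If $q=\lfloor tN\rfloor$ and $L=o(1/w)$, then $p_s\le1-e^{-4\kappa t}+o(1)$.*

*(iii) If $q=\lfloor tN\rfloor$ and $\kappa t\le1$, then at any depth $p_s\le 4\kappa t/(1+\kappa t)^2+o(1)$.*

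The proof is in Appendix C.

By (i), no algorithm is better than classical with $1\le q\le w^{-1/2}/6$ queries, since then $Np_s\le e^{2/3}<2$. The few-query circuits of Refs. [3–7] must therefore lose their advantage at large $n$.

By (ii), Eq. (6) is the exact asymptotic optimum for all coherent depths up to a small power of $N$. Entangling gates and error correction cannot improve it there.

By (iii), the initial slope $4\kappa$ is optimal at any depth, and unlimited coherence adds less than $0.03$ to the limiting success probability.

### C. Classical search on the same device

Equation (1) gives the classical algorithm a perfect oracle. To compare the two on equal terms, consider the Boolean oracle $|x,s\rangle\mapsto|x,s\oplus\delta_{x,m}\rangle$, with noise on all $n+1$ qubits. A classical algorithm submits computational basis states and reads all the output bits.

**Theorem 3.** *Let $p_D=0$. Let the same Pauli channel act on each qubit before and after the Boolean oracle, with bit-flip probability $a\in(0,1/2)$ and with $b<b_*$. Our protocol finds $m$ with probability $1-o(1)$ in $O(N)$ queries on average. Every classical algorithm with constant success probability needs $\Omega(N^{1+\Delta})$ queries, where*

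$$\Delta=-\log_2\Big[1-\frac{c}{2(1-c)}\Big]>0,\qquad c=2a(1-a). \tag{7}$$

The proof is in Appendix D. For depolarizing noise with $r=4\%$, we have $\Delta\approx0.03$. For pure bit flips, $\Delta\to1$ as $a\to1/2$, so the separation approaches $N$ versus $N^2$.

Together with the lower bound of Ref. [12], Theorem 3 also shows that the quantum query complexity under two-sided depolarizing noise on all qubits is $\Theta(N)$ for every constant $0<r<6.9\%$.

## VI. Discussion and conclusions

A constant error rate on every qubit does not limit the size at which Grover's oracle can be searched better than classically. It limits the advantage over noiseless classical search to a factor of four in the initial success rate, and single-qubit circuits with error detection attain that factor. Against a classical algorithm that shares the noise, the advantage grows with $N$.

The result has three limitations.

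First, the oracle is one gate with noise on either side. This suits a black box or a native multi-qubit gate [4]. It does not cover faults inside an oracle compiled into many CNOTs, as in Ref. [6], apart from a constant global depolarization.

Second, we assume independent local errors, and any amplitude damping must be calibrated exactly. Correlated errors such as crosstalk would have to be suppressed separately, for instance by dynamical decoupling [6].

Third, this is a statement about scaling. Our explicit guarantee for the three-step protocol begins at $n=400$, and the elementary search covers the smaller sizes. We have not optimized these constants, and we report no experiment.

We do not know whether $b_*$ is the best threshold for single-qubit circuits, or whether unlimited coherence can close the gap between parts (ii) and (iii) of Theorem 2.

## Appendix A: Success probability of the protocol

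Fix $\omega>0$. Call $y$ *good* if $W(y\oplus m_A)\ge\omega$, and let $\delta$ be the sum of all the values $W(x)$ that are below $\omega$. For $0<\nu<1$,

$$\delta\le\omega^\nu\sum_xW(x)^{1-\nu}\le\omega^\nu\big[a^{1-\nu}+(1-a)^{1-\nu}\big]^\ell. \tag{A1}$$

The last step uses $W(x)\le\Pr[e=x]$ and the monotonicity of the bracket for $a\le1/2$.

**Proposition.** *Let $\theta$ be an integer with $1\le\theta\le k/2$. Suppose that $\alpha_0\le1/4$ and $20\bar\beta\le\mu\le\kappa\omega/K$. Define*

$$\lambda=\frac{4\kappa}{N}(\alpha_1-\alpha_0)(\pi_0-\delta)(1-e^{-3n}),\qquad \epsilon=R\Big(\bar\beta+\frac4N\Big).$$

*For every integer $J\ge1$ and every budget $q\ge(1+2\epsilon)J+nR+2nR'$,*

$$p_s\ge1-e^{-\lambda J}-Je^{-2n}-(n+1)e^{-n}. \tag{A2}$$

*If $\lambda>0$ and there is no budget, the mean query count is at most $(1+\epsilon)/\lambda+2nR'$, and the error probability is at most $e^{-2n}/\lambda+ne^{-n}$.*

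*Proof.* A *round* consists of one screening test and, if it raises a flag, the confirmation. Rounds are independent and identically distributed.

*Confirmation.* Since $\alpha_1\ge1/2$, a good address has $\sigma(y)\ge\kappa\omega/K\ge\mu$. By the Chernoff bound, it fails confirmation with probability at most $e^{-R\mu/8}\le e^{-3n}$. Summing Eq. (4) over the good addresses shows that a round confirms one of them with probability at least $\lambda$.

Call $y$ *poor* if $\phi(y)<\mu/4$. A poor address passes confirmation with probability at most $e^{-R\mu/12}\le e^{-2n}$.

*Readout.* Suppose that the confirmed address is not poor, so that $\sigma(y)\ge\mu/4-\bar\beta\ge\mu/5$. The two tests for qubit $i$ have flag probabilities $\phi_\pm=\beta_i+\sigma_\pm$, where $+$ denotes $s=m_i$. We claim that they share a background $\beta_i\le\bar\beta$, and that

$$\sigma_+\ge\sigma(y)/4,\qquad \sigma_-\le\frac{a}{1-a}\,\sigma_+ . \tag{A3}$$

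For an address qubit, both tests have the form (4), and one of them is $T(y)$. Changing $e_i$ from 1 to 0 multiplies $\Pr[e]$ by at least $(1-a)/a$. It also cannot lower the probability that $|e\oplus e'|\le\theta'$, because $\Pr[e_i'=1]\le1/2$. This proves (A3), even with $\sigma_+\ge\sigma(y)$.

For a probe qubit with bit-flip probability $a_i\le a$, repeat the derivation of Eq. (4) with $k-1$ probe qubits. The corresponding tail probabilities satisfy $\alpha_0'\le\alpha_0$ and $\alpha_1'\ge1/2$, so $\beta_i\le\bar\beta$. The signal is

$$\sigma_+=\frac{8\kappa}{K}(\alpha_1'-\alpha_0')(1-a_i)\,W(y\oplus m_A)\ge\frac{\kappa}{K}W(y\oplus m_A)\ge\frac{\sigma(y)}4 .$$

The expression for $\sigma_-$ has $a_i$ in place of $1-a_i$. This proves (A3) again.

It follows that $\sigma_+\ge\mu/20\ge\beta_i$. Hence $\phi_+\le2\sigma_+$ and $\phi_+-\phi_-\ge(1-2a)\sigma_+$. The Chernoff bound for the difference of the two counts shows that the wrong value wins or ties with probability at most

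$$\Big[1-\Big(\sqrt{\phi_+(1-\phi_-)}-\sqrt{\phi_-(1-\phi_+)}\Big)^2\Big]^{R'}\le\exp\Big[-\frac{R'(\phi_+-\phi_-)^2}{4\phi_+}\Big]\le e^{-R'(1-2a)^2\mu/160}\le e^{-n}.$$

*Query count.* A screening test raises a flag with probability at most $\bar\beta+4/N$. The number $X$ of flags in $J$ such tests therefore satisfies $\mathbb E\,e^X\le\exp[(e-1)J(\bar\beta+4/N)]$. So $X\le2J(\bar\beta+4/N)+n$ except with probability $e^{-n}$. In that case $J$ rounds and the readout fit within the budget.

The protocol can now fail in only four ways: no good address is confirmed in $J$ rounds, a poor address is confirmed, $X$ is too large, or a bit is misread. A union bound gives (A2).

Without a budget, the mean number of rounds is at most $1/\lambda$, and each costs at most $1+\epsilon$ queries on average. Wald's identity and the same union bound give the last statement. ∎

## Appendix B: Choice of parameters

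### 1. Proof of Theorem 1

Choose a constant $\chi>h(a)/(g-1)$. If $p_D>0$, require also that $\chi<1-h(a)-h(c)$, which is possible by Eq. (5). Let $k/\ell\to\chi$, and set

$$\theta=\lfloor k/2-k^{2/3}\rfloor,\qquad \theta'=c\ell+\ell^{2/3},\qquad \omega=2^{-\ell[h(a)+\varepsilon]},\qquad \mu=\kappa\omega/K,$$

where $\varepsilon>0$ is a small constant. If $p_D=0$, take $\theta'=\ell$ instead.

Then $\alpha_1\to1$ and $\pi_0\to1$. The relative entropy of a fair coin with respect to a coin of bias $b$ is $g$, so $\alpha_0\le2^{-k[g-o(1)]}$. When $p_D>0$, we also have $\pi_1\le2^{-\ell[1-h(c)-o(1)]}$.

Since $\log_2[a^{1-\nu}+(1-a)^{1-\nu}]=\nu h(a)+O(\nu^2)$, Eq. (A1) with small fixed $\nu$ gives $\delta\to0$. Moreover,

$$\frac{\alpha_0}{\mu}\le2^{-\ell[\chi(g-1)-h(a)-\varepsilon-o(1)]},\qquad \frac{p_D\pi_1}{\mu}\le2^{-\ell[1-h(c)-h(a)-\chi-\varepsilon-o(1)]},\qquad \frac1{N\mu}=\frac{2^{-\ell[1-h(a)-\varepsilon]}}{\kappa}.$$

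For small $\varepsilon$ all three quantities are exponentially small in $n$; the second is zero if $p_D=0$. The Proposition thus applies with $\epsilon\to0$, $n(R+2R')=o(N)$ and $N\lambda\to4\kappa$. Taking $J=(1-o(1))tN$ proves the theorem. ∎

### 2. Proof of the Corollary

Let $n\ge400$. Choose $k$ even with $0.31n\le k<0.31n+2$, so that $\ell\ge274$. Set

$$\theta=k/2,\qquad \theta'=0.075\ell,\qquad \omega=2^{-0.03\ell-12},\qquad \mu=\omega/(2K).$$

Chernoff bounds give

$$\alpha_0\le[4b(1-b)]^{k/2}\le2^{-1.35k},\qquad \pi_1\le2^{-0.615\ell},\qquad \pi_0\ge1-e^{-0.0127\ell}\ge0.96 .$$

With $\nu=1/4$, the bracket in Eq. (A1) is at most $2^{0.0071}$, so $\delta\le1/8$. Therefore

$$\frac{\bar\beta}{\mu}\le2^{13-0.0878n}+2^{13.2-0.0936n}\le2^{14-0.087n},\qquad \frac1\mu\le2^{0.34n+15}.$$

Using $R\le25n/\mu$, we obtain $\epsilon<0.006$ and $n(R+2R')<10^{-3}N$. We also have $N\lambda\ge1.5$. With $J=N/4$, the budget satisfies $q+1<0.26N$, and Eq. (A2) gives $p_s>0.31$.

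For $2\le n\le400$, guess an address $y$ of length $n-2$ and run one Grover iteration on the remaining two qubits. This outputs $m$ if $y=m_A$, no address bit flips before the oracle, and there is no global error or probe fault. Hence

$$p_s\ge\frac4N(0.999)^{398}(0.9)(0.85)>\frac{2.05}{N}.$$

This exceeds the one-query classical value $2/N$. ∎

## Appendix C: Upper bounds on the success probability

### 1. Reduction to a randomly shifted oracle

Let $\mathcal B$ be the bit-flip channel with probability $\eta$. The Choi matrices of $\Lambda$ and $\Lambda'$ are positive definite. For small $\eta\in(0,1/2)$, the maps $\mathcal B^{-1}\circ\Lambda$ and $\Lambda'\circ\mathcal B^{-1}$ are therefore channels, and we may regard them as part of the algorithm.

Each query is then either globally depolarized, and so independent of $m$, or equal to

$$X^{e'}O_mX^e=X^{e\oplus e'}O_{m\oplus e},$$

where the $n$ bits of $e$ and $e'$ are independent flips with probability $\eta$.

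Condition on which queries are depolarized and on $e\oplus e'$ for every query. There remain $q'\sim\mathrm{Bin}(q,\kappa)$ useful queries. The $j$th applies $O_{m\oplus e}$, with $e$ drawn independently from a known product distribution $P_j$. Each bit of $e$ is either uniform or equals 1 with probability $\eta^2/[\eta^2+(1-\eta)^2]\in[\eta^2,1/2]$. Thus $P_j(e)\le w$.

It suffices to prove the bounds in this conditioned model and then average. In (ii) and (iii), $\tau\equiv q'/N$ tends to $\kappa t$ in probability. We purify the algorithm's operations and write $\Pi_m$ for the projector onto the output $m$.

### 2. Proof of (i)

Expand every query as $I-2|m\oplus e_j\rangle\langle m\oplus e_j|$. For a set $S$ of queries, let $\psi_S(\mathbf x)$ be the final vector obtained by inserting $|x_j\rangle\langle x_j|$ at each $j\in S$ and the identity elsewhere. These vectors do not depend on $m$, and $\sum_{\mathbf x}\|\psi_S(\mathbf x)\|^2=1$. Hence

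$$\sum_m\sum_{\mathbf x}\prod_{j\in S}P_j(x_j\oplus m)\,\|\Pi_m\psi_S(\mathbf x)\|^2\le w^{|S|}.$$

The triangle inequality gives $\sqrt{Np_s}\le\sum_S(2\sqrt w)^{|S|}\le(1+2\sqrt w)^q$. ∎

### 3. The retained branch

Define

$$Q_{j,m}=\sum_eP_j(e)\,|m\oplus e\rangle\langle m\oplus e|,\qquad A_{j,m}=I-2Q_{j,m}.$$

Then $0\le Q_{j,m}\le wI$, $\sum_mQ_{j,m}=I$ and $\|A_{j,m}\|\le1$. Suppressing indices, the query channel is

$$\rho\mapsto A\rho A+\sum_eP(e)(O_{m\oplus e}-A)\rho(O_{m\oplus e}-A).$$

Both terms are completely positive. The failure probability is therefore at least the failure weight of the *retained* branch, in which every query applies $A$. Let $F$ be this weight averaged over $m$, so that $p_s\le1-F$.

We compare the retained branch with a *reference* run in which every query is the identity. The reference run is independent of $m$, so it outputs $m$ with average probability $1/N$.

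### 4. Proof of (iii)

Let $\psi_m^j$ and $\psi^j$ be the retained and reference vectors before query $j$. Omit $j$ for the final vectors. Put $x=\mathbb E_m\,\mathrm{Re}\langle\psi|\psi_m\rangle$ and $Y=\mathbb E_m\|\psi_m\|^2\ge F$. Telescoping over the queries gives

$$1-x=2\sum_j\mathbb E_m\,\mathrm{Re}\langle\psi^j|Q_{j,m}|\psi_m^j\rangle,\qquad 1-Y\ge4(1-w)\sum_j\mathbb E_m\langle\psi^j_m|Q_{j,m}|\psi_m^j\rangle .$$

Since $\sum_j\mathbb E_m\langle\psi^j|Q_{j,m}|\psi^j\rangle=\tau$, the Cauchy–Schwarz inequality yields

$$1-x\le\sqrt{\tau(1-F)/(1-w)} .$$

Inserting $I=(I-\Pi_m)+\Pi_m$ into $x$ gives $x\le\sqrt F+N^{-1/2}$. In the limit, therefore, $\sqrt F\ge1-\sqrt{\tau(1-F)}$. For $\tau\le1$ we may square this inequality, which gives $1-F\le4\tau/(1+\tau)^2$. ∎

The gap between (iii) and (ii) is $e^{-4\tau}-[(1-\tau)/(1+\tau)]^2$. It is stationary where $4\tau+\ln(1-\tau)-3\ln(1+\tau)=0$. The left side vanishes at $0$ and has derivative $2\tau(1-2\tau)/(1-\tau^2)$, so it has a single positive root. This root is $\tau\approx0.70$, where the gap is $0.0297$. For $\tau>1$ the gap to certainty is below $e^{-4}$.

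### 5. Proof of (ii)

We may assume that each circuit starts in a pure state and ends with a measurement in an orthonormal basis. We also pad the algorithm so that every run uses all its queries. Let $\zeta=wL\to0$.

*One circuit.* Fix $m$ and the previous outcomes. Start the retained and reference vectors of the next circuit from the same unit vector, and let $s=\sum_j\langle\psi^j|Q_{j,m}|\psi^j\rangle\le\zeta$, summed over the queries of this circuit. Since $Q^2\le wQ$, we have $\sum_j\|Q_{j,m}\psi^j\|\le\sqrt{\zeta s}$.

The hybrid argument gives $\|\psi_m^j-\psi^j\|\le2\sqrt{\zeta s}$ throughout the circuit. Telescoping the overlap then gives

$$\big|\mathrm{Re}\langle\psi|\psi_m\rangle-(1-2s)\big|\le4\zeta s .$$

Consequently, for $\zeta\le1/6$,

$$\|\psi_m\|^2=2\,\mathrm{Re}\langle\psi|\psi_m\rangle-1+\|\psi_m-\psi\|^2\le1-4s+12\zeta s\le1-2s .$$

Draw the outcome $o$ from the reference distribution, and set $\xi=|\langle o|\psi_m\rangle|/|\langle o|\psi\rangle|$ and $\gamma=\mathbb E\,\xi$. We have $\gamma\ge|\langle\psi|\psi_m\rangle|$, $\mathbb E\,\xi^2\le\|\psi_m\|^2$ and $\mathbb E(\xi-1)^2\le\|\psi_m-\psi\|^2$. Therefore

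$$1-2s-4\zeta s\le\gamma\le1,\qquad \mathrm{Var}\,\xi\le4\zeta s\le2\zeta\,(1-\mathbb E\,\xi^2). \tag{C1}$$

*All circuits.* Along the reference run, let $\Xi_i=\xi_1\cdots\xi_i$ and $\Gamma_i=\gamma_1\cdots\gamma_i$. Each $\gamma_i$ is determined by $m$ and the earlier outcomes, and

$$\Xi_i-\Gamma_i=\gamma_i(\Xi_{i-1}-\Gamma_{i-1})+(\xi_i-\gamma_i)\,\Xi_{i-1}.$$

The last term has conditional mean zero. By (C1),

$$\mathbb E(\Xi_i-\Gamma_i)^2\le\mathbb E(\Xi_{i-1}-\Gamma_{i-1})^2+2\zeta\,\big(\mathbb E\,\Xi_{i-1}^2-\mathbb E\,\Xi_i^2\big).$$

Summing over $i$ shows that the final values obey $\mathbb E(\Xi-\Gamma)^2\le2\zeta$.

Now include the uniform choice of $m$ in the expectation. The retained probability of a transcript is $\Xi^2$ times its reference probability, whenever the latter is nonzero. Thus $F\ge\mathbb E[\Xi^2\,\mathbf 1_{\text{output}\ne m}]$. The triangle inequality in $L^2$, together with $\Gamma\le1$, gives

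$$\sqrt F\ge\sqrt{\mathbb E\,\Gamma^2}-N^{-1/2}-\sqrt{2\zeta}.$$

By (C1), $\Gamma^2\ge\exp[-4(1+O(\zeta))\sum_is_i]$. On every reference transcript, the average of $\sum_is_i$ over $m$ equals $\tau$. Jensen's inequality therefore gives $\mathbb E\,\Gamma^2\ge e^{-4\tau(1+O(\zeta))}$, and so $p_s\le1-e^{-4\tau}+o(1)$. ∎

## Appendix D: Search with a noisy Boolean oracle

*Quantum search.* Prepare the answer qubit in $|-\rangle$. Bit flips on it are harmless, and the oracle acts as $O_m$. A phase flip on it before the oracle, which has probability at most $b$, makes the oracle act as the identity. All signals in Appendix A are thus multiplied by one constant, which is at least $1-b$, while the backgrounds are unchanged. Rescaling $\mu$ by $1-b$, the proof of Theorem 1 gives a mean query count of at most $(1+o(1))N/[4(1-b)]$.

*Classical search.* A query at $x$ reveals the net flips $d=e\oplus e'$ on the $n$ input bits. Given $d$, the answer bit is reversed with probability

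$$c+(1-2c)\,P(x\oplus m\,|\,d),$$

where $P(\cdot\,|\,d)$ is the conditional distribution of $e$. For a reference oracle with no marked element, this probability is $c$.

The relative entropy, in nats, between coins of bias $p$ and $p'$ is at most $(p-p')^2/[p'(1-p')]$. Averaged over $m$, the relative entropy of one reference response with respect to the true response is therefore at most

$$\frac{(1-2c)^2}{c(1-c)N}\,\mathbb E_d\sum_eP(e\,|\,d)^2 .$$

The expectation factorizes over the $n$ bits, and each contributes

$$\frac{(1-a)^4+a^4}{1-c}+\frac c2=1-\frac{c}{2(1-c)}=2^{-\Delta}.$$

The chain rule for relative entropy and Pinsker's inequality now give, for any adaptive classical algorithm,

$$p_s\le\frac1N+\sqrt{\frac{(1-2c)^2\,q}{2c(1-c)\,N^{1+\Delta}}} .$$

This proves Theorem 3. ∎

## Appendix E: Amplitude damping

A composition of amplitude damping, dephasing and single-qubit depolarization acts on Bloch vectors as

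$$(x,y,z)\mapsto(\lambda_\perp x,\ \lambda_\perp y,\ \lambda_zz+z_0).$$

Suppose that its parameters are known and that $\lambda_z>|z_0|$.

Before the oracle, prepare each address qubit in the mixture of $|0\rangle$ and $|1\rangle$ with $z=[\pm(\lambda_z-|z_0|)-z_0]/\lambda_z$. After the noise it has Bloch vector $(0,0,\pm(\lambda_z-|z_0|))$, which is a basis state subject to symmetric bit flips. Prepare each probe qubit with Bloch vector $(\sqrt{1-z_0^2/\lambda_z^2},\,0,\,-z_0/\lambda_z)$. After the noise it lies on the $x$ axis, which is $|+\rangle$ subject to phase flips.

After the oracle, the noise followed by an $X$ or $Z$ measurement is equivalent to the ideal measurement followed by a classical binary channel. If that channel is asymmetric, randomly flipping its more reliably transmitted value makes it symmetric, without increasing the larger error probability.

Every test then has the same outcome distribution as in Sec. III. Theorem 1 applies with the resulting values of $a$, $b$ and $c$.

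## References

[1] L. K. Grover, Phys. Rev. Lett. **79**, 325 (1997).

[2] C. H. Bennett, E. Bernstein, G. Brassard, and U. Vazirani, SIAM J. Comput. **26**, 1510 (1997).

[3] C. Figgatt *et al.*, Nat. Commun. **8**, 1918 (2017).

[4] T. Roy *et al.*, Phys. Rev. Applied **14**, 014072 (2020).

[5] K. Zhang, P. Rao, K. Yu, H. Lim, and V. Korepin, Quantum Inf. Process. **20**, 233 (2021).

[6] B. Pokharel and D. A. Lidar, "Better-than-classical Grover search via quantum error detection and suppression," arXiv:2211.04543.

[7] T. G. Tenev, N. P. Nedev, and N. V. Vitanov, arXiv:2604.23228.

[8] O. Regev and L. Schiff, "Impossibility of a quantum speed-up with a faulty oracle," arXiv:1202.1027.

[9] A. Rosmanis, "Quantum search with noisy oracle," arXiv:2309.14944.

[10] P. Vrana, D. Reeb, D. Reitzner, and M. M. Wolf, New J. Phys. **16**, 073033 (2014).

[11] R. Shen and S. Choi, "Oracle distillation," arXiv:2609.31596.

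[12] A. Rosmanis, "Addendum to 'Quantum search with noisy oracle'," arXiv:2405.11973.

[13] S. Chen, J. Cotler, H.-Y. Huang, and J. Li, Nat. Commun. **14**, 6001 (2023).

[14] A. W. Cross, G. Smith, and J. A. Smolin, Phys. Rev. A **92**, 012327 (2015).

[15] G. Mitchison, S. Massar, and S. Pironio, "How many photons are needed to distinguish two transparencies?" arXiv:quant-ph/0105098.
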